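\documentclass{amsart}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\title[MF approximations of groups acting on trees]{Finite dimensional approximations of amalgamated free products over non-amenable subgroups}
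\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05, 19K35, 20E08}

\begin{abstract}
Let $\T$ be the class of groups obtained from amenable groups by repeatedly forming graphs of groups, with arbitrary edge groups. We show that a group in $\T$ is matricial field (MF) if and only if it is hyperlinear. For an amalgamated free product of two arbitrary groups over a subgroup in $\T$, we show that a hyperlinear approximation can be corrected to an MF approximation exactly when this can be done on both factors with the same effect on $K_0$ of the common subgroup. This reduces a conjecture of Hayes to a condition on $K_0$ and proves it, with no exactness assumption, for amalgams over torsion-free amenable groups of homological dimension at most three.
\end{abstract}

\maketitle

\section{Introduction}

The left regular representation $\lambda$ of a countable group $\Gamma$ generates a von Neumann algebra $L(\Gamma)$ and a $C^*$-algebra $C^*_\lambda(\Gamma)$, and each of these comes with its own notion of approximation by matrices. The group is \emph{hyperlinear} if $L(\Gamma)$ embeds into $R^\omega$, the tracial ultrapower of the hyperfinite II$_1$-factor. This asks for approximate representations whose errors are small in the normalized Hilbert--Schmidt norm. The $C^*$-algebraic notion, which goes back to \cite{BK}, asks for control of the operator norm.

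\begin{definition}[cf.\ {\cite[Definition~1.1]{Sch23}}]
A countable group $\Gamma$ is \emph{matricial field (MF)} if there are maps $u^k \colon \Gamma \to U(d_k)$ such that $\|u^k_{gh} - u^k_g u^k_h\| \to 0$ for all $g,h$, the normalized trace of $u^k_g$ tends to $0$ for $g \neq 1$, and $\|\sum_g c_g u^k_g\| \to \|\sum_g c_g \lambda_g\|$ for all finitely supported $(c_g)$.
\end{definition}

Every residually finite group is hyperlinear for elementary reasons, but the MF property has been much harder to verify. It holds for free groups (\cite{HT}), amenable groups (\cite{TWW}), free products of MF groups (\cite{Hayes}), amenable-by-free groups (\cite{RS}), limit groups (\cite{LM}), and right-angled Artin groups (\cite{MT}). Since hyperlinearity passes to amalgams over amenable subgroups (\cite{BDJ}), Hayes proposed the following.

\begin{conjecture}[Hayes; see {\cite[Conjecture~1.2]{Sch23}}]\label{conj}
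The amalgam $G *_A H$ of two MF groups over an amenable subgroup is MF.
\end{conjecture}

Schafhauser proved this in \cite{Sch23} when $G$ and $H$ are amenable and $A$ is normal in both. Gao, Junge, Kunnawalkam Elayavalli, Patchell, and Robert proved it for doubles $G *_A G$ (\cite{GJKPR}). Doubles over separable subgroups and virtually special groups are treated in \cite{GKMP}, and certain semidirect products, including some free-by-cyclic groups, in \cite{GKM}. For full amalgamated free products of $C^*$-algebras, Shulman gave a necessary and sufficient condition in \cite{Shulman}.

This paper studies amalgams whose common subgroup need not be amenable, normal, or separable. In this generality even hyperlinearity can be lost (\cite{ALT}), so the natural question is whether anything beyond hyperlinearity is needed.

\begin{definition}\label{def:T}
Let $\T$ be the smallest class of countable groups which contains the amenable groups and contains every countable group acting without inversions on a tree with all vertex stabilizers in $\T$.
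\end{definition}

Thus $\T$ is closed under amalgamated free products and HNN extensions over arbitrary subgroups. It contains free groups, surface groups, poly-free groups, and groups without the Haagerup property such as $\mathbb Z^2 \rtimes SL_2(\mathbb Z)$.

Let $\Q_\omega$ be the norm ultrapower of the universal UHF algebra $\Q$, and recall that $R^\omega$ is a quotient of $\Q_\omega$. Let $\tau$ be the canonical trace on $C^*_\lambda(\Gamma)$. A \emph{tracial embedding} of $\Gamma$ will mean a $^*$-homomorphism $\theta \colon C^*_\lambda(\Gamma) \to R^\omega$ with $\tr \circ \theta = \frac12 \tau$. (The factor $\frac12$ provides unused dimensions, which the proofs need.) A \emph{lift} of $\theta$ is a $^*$-homomorphism $C^*_\lambda(\Gamma) \to \Q_\omega$ inducing $\theta$. A group is hyperlinear if and only if it has a tracial embedding, and it is MF if and only if some tracial embedding has a lift.

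\begin{theorem}\label{thm:main}
Every tracial embedding of a group in $\T$ has a lift. Hence a group with a finite index subgroup in $\T$ is MF if and only if it is hyperlinear.
\end{theorem}

In particular, every residually finite or sofic group in $\T$ is MF, whatever its edge groups are. For instance, a group having a finite subnormal series with finitely generated free factors lies in $\T$ and is residually finite by Mal'cev's theorem on split extensions. So these groups are MF, as are their finite extensions, which include the braid groups.

The second theorem places no restriction on the two factors. They may be non-exact or have property (T).

\begin{theorem}\label{thm:amalgam}
Let $\Gamma = G *_C H$, where $G$ and $H$ are countable groups and $C \in \T$. A tracial embedding $\theta$ of $\Gamma$ has a lift if and only if $\theta|_G$ and $\theta|_H$ have lifts inducing the same homomorphism $K_0(C^*_\lambda(C)) \to K_0(\Q_\omega)$.
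\end{theorem}

\begin{corollary}\label{cor:Hayes}
Let $G$ and $H$ be countable MF groups with a common amenable subgroup $A$. Then $G *_A H$ is MF if and only if there are unital trace-preserving embeddings of $C^*_\lambda(G)$ and $C^*_\lambda(H)$ into $\Q_\omega$ which agree on $K_0(C^*_\lambda(A))$. Such embeddings exist in each of the following cases:
\begin{enumerate}
\item $A$ is torsion-free and $H_{4k}(A; \mathbb Q) = 0$ for all $k \geq 1$;
\item $A$ is finite and $G$ and $H$ are residually finite.
\end{enumerate}
\end{corollary}

Case (i) covers amalgams of arbitrary MF groups over $\mathbb Z$, $\mathbb Z^2$, $\mathbb Z^3$, and the solvable Baumslag--Solitar groups. We do not decide whether the condition on $K_0$ can always be met, so Conjecture~\ref{conj} is not settled in full. Hyperlinearity also remains a hypothesis in Theorem~\ref{thm:main}.

The proofs use no estimates on the norms of random matrices. A hyperlinear approximation fails to be an MF approximation only on a subspace of small dimension, and we repair it there. The framework is Schafhauser's approach to the quasidiagonality theorem through the extension $\Q_\omega \to R^\omega$ (\cite{Sch20a, Sch20b}), combined with the stable uniqueness theorem of Dadarlat and Eilers (\cite{DE}). Stable uniqueness requires adding an auxiliary representation. For nuclear algebras this summand can be absorbed, but for non-amenable groups there is no reason why it should be. The main point is that representations induced from subgroups in $\T$ can be deformed to the regular representation in a sense which is strong enough to remove them. The deformation comes from the representations of Pytlik and Szwarc (\cite{PS}). These depend continuously on their parameter uniformly over the group, a feature used in \cite{BOT} to study Ulam stability. This uniformity survives induction, which is why the edge groups can be arbitrary.

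\section{Notation and Preliminaries}

Groups and trees are countable, and Hilbert modules are countably generated. The adjointable and compact operators on a Hilbert module $\E$ are denoted by $\LL(\E)$ and $\K(\E)$.

A \emph{representation} of $\Gamma$ on $\E$ is a multiplicative map $\sigma \colon \Gamma \to \LL(\E)$ with $\sigma(\gamma^{-1}) = \sigma(\gamma)^*$. The projection $\sigma(1)$ need not be the identity. We call $\sigma$ \emph{tempered} if it extends to $C^*_\lambda(\Gamma)$. For a representation $\sigma$ of a subgroup $C$ on $\E$, the induced representation on $\E \otimes \ell^2(\Gamma/C)$ is
\begin{equation}\label{eq:ind}
(\Ind_C^\Gamma \sigma)(\gamma)(\xi \otimes \delta_x) = \sigma(c(\gamma, x))\xi \otimes \delta_{\gamma x},
\end{equation}
where $c$ is the cocycle of a section $\Gamma/C \to \Gamma$ sending the coset $C$ to $1$. Induction preserves temperedness, and so does tensoring with a unitary representation on a Hilbert space. For a representation $\sigma$ of $\Gamma$, we have $\sigma \otimes \lambda_{\Gamma/C} \cong \Ind_C^\Gamma(\sigma|_C)$.

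It will be convenient to treat approximate representations as maps which satisfy no relations at all. Fix a symmetric generating set $S \subseteq \Gamma$ containing $1$. Let $\PP$ be the $^*$-algebra of non-commutative polynomials without constant term in variables $x_s$, $s \in S$, where $x_s^* = x_{s^{-1}}$. A \emph{model} in a $C^*$-algebra $E$ is a map $\alpha \colon S \to E$ with $\alpha(s^{-1}) = \alpha(s)^*$. It extends to a $^*$-homomorphism $\alpha \colon \PP \to E$. Put
\[
|f| = \|\lambda(f)\|, \qquad f \in \PP.
\]
A model comes from a tempered representation if and only if $\|\alpha(f)\| \leq |f|$ for all $f \in \PP$. A \emph{path} of models is a family $(\alpha_t)_{t \in [0,1]}$ with each $t \mapsto \alpha_t(s)$ norm continuous. A model $\beta$ on $\E$ is a \emph{compact perturbation} of $\alpha$ if $\beta(s) - \alpha(s) \in \K(\E)$ for all $s$. Sequences of models are always assumed to be bounded at each $s \in S$.

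Let $J = \{a \in \Q_\omega : \tr(a^*a) = 0\}$, so that $\Q_\omega/J \cong R^\omega$. Non-zero corners of $\Q_\omega$ are isomorphic to $\Q_\omega$. So the description of MF groups by lifts given in the introduction follows from \cite[Proposition~2.2]{Sch23} and its proof. The usual diagonal argument in $\Q_\omega$, applied to the polynomials with coefficients in $\mathbb Q[i]$, gives the following.

\begin{lemma}\label{lem:diag}
Let $\theta$ be a tracial embedding, and let $\PP_0$ be $\PP$ or a union of subalgebras generated by sets of variables, together containing every $x_s$. Suppose that for every finite $\F \subseteq \PP_0$ and $\epsilon > 0$ there is a model $\phi$ in $\Q_\omega$ which induces $\theta$ and has $\|\phi(f)\| \leq |f| + \epsilon$ for $f \in \F$. Then there is a model $\phi$ which induces $\theta$ and has $\|\phi(f)\| \leq |f|$ for all $f \in \PP_0$.
\end{lemma}

For a separable unital subalgebra $D \subseteq \Q_\omega$, write $J_D = J \cap D$ and $\bar D = D/J_D \subseteq R^\omega$. A bar also denotes the reduction modulo $J_D$ of Hilbert $D$-modules, operators, and models. A compact operator whose reduction is zero is called \emph{$J$-compact}. These operators form an ideal of $\LL(\E)$, namely the intersection of $\K(\E)$ with the kernel of reduction. So the distance from $x \in \LL(\E)$ to this ideal is
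\begin{equation}\label{eq:dist}
\max\big\{ \|x + \K(\E)\|, \ \|\bar x\| \big\}.
\end{equation}

\begin{lemma}\label{lem:sep}
Every separable subset of $\Q_\omega$ lies in a separable unital subalgebra $D$ such that $K_1(D) = K_1(\bar D) = 0$, the groups $K_0(D)$ and $K_0(\bar D)$ are $\mathbb Q$-vector spaces, $K_0(D) \to K_0(\bar D)$ is surjective, and $K_0(D) \to K_0(\Q_\omega)$ is injective.
\end{lemma}

\begin{proof}
We have $K_1(\Q_\omega) = K_1(R^\omega) = 0$. The group $K_0(\Q_\omega)$ consists of the bounded sequences of rational numbers modulo agreement on a set in $\omega$, and it maps onto $K_0(R^\omega) = \mathbb R$. Given a separable subalgebra, adjoin countably many elements so as to kill the kernels of the maps from its $K$-groups, and from those of its image in $R^\omega$, to the ambient $K$-groups. Adjoin countably many more so that each of these $K_0$-classes becomes divisible and each $K_0$-class of the image lifts. Repeat countably often and take the closure of the union. The claim follows from the continuity of $K$-theory.
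\end{proof}

Three substantial results will be quoted. Recall that a \emph{Cuntz pair} is a pair of $^*$-homomorphisms $\alpha, \beta \colon B \to \LL(\E)$ with compact difference, and that every class in $KK(B, D)$ is represented by one.

\begin{theorem}[{\cite[Theorem~3.8]{DE}}]\label{thm:DE}
Let $B$ and $D$ be separable and let $(\alpha, \beta)$ be a Cuntz pair on a Hilbert $D$-module $\E$ whose class in $KK(B,D)$ is zero. Then there are a $^*$-homomorphism $\sigma \colon B \to \LL(\E')$ and unitaries $u_n \in 1 + \K(\E \oplus \E')$ with
\[
\| u_n (\alpha \oplus \sigma)(b) u_n^* - (\beta \oplus \sigma)(b) \| \to 0, \qquad b \in B.
\]
\end{theorem}

After replacing $\sigma$ by $\sigma \oplus 0$ and $u_n$ by $u_n \oplus u_n^*$, we may assume that each $u_n$ is connected to $1$ through unitaries in $1 + \K(\E \oplus \E')$.

Recall that a separable $C^*$-algebra $B$ satisfies the universal coefficient theorem (UCT) of \cite{RoSc} if and only if $KK_*(B, N) = 0$ for all separable $N$ with $K_*(N) = 0$; see \cite[Section~23.10]{Bla}. For such $B$, the natural map
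\[
KK(B, D) \to \mathrm{Hom}(K_*(B), K_*(D))
\]
is surjective, and it is bijective if $K_*(D)$ is divisible.

\begin{theorem}[{cf.\ \cite{Pim, Tu}}]\label{thm:UCT}
If $\Gamma \in \T$, then $C^*_\lambda(\Gamma)$ satisfies the UCT.
\end{theorem}

\begin{proof}
We show by induction that this holds for all subgroups of $\Gamma$. For amenable groups it is \cite[Proposition~10.7]{Tu}. Suppose a group acts on a tree and the algebras of all vertex and edge stabilizers satisfy the UCT.

If the quotient graph is finite, Pimsner's six-term exact sequence (\cite{Pim}; see also \cite{FG}) relates $KK_*(\,\cdot\,, N)$ of the reduced $C^*$-algebra of the group to that of the stabilizers, and the UCT follows. In general the group is an increasing union of fundamental groups of finite graphs of groups. There are conditional expectations onto the algebras of these subgroups which converge pointwise to the identity. So the Milnor $\varprojlim^1$-sequence for $KK_*(\,\cdot\,, N)$ applies (\cite[Section~2]{MN}), and the UCT passes to the union.
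\end{proof}

The last result is only needed for Corollary~\ref{cor:Hayes}.

\begin{theorem}[{\cite{Popa}; cf.\ \cite{BDJ}}]\label{thm:Popa}
Let $M_1$ and $M_2$ be separable tracial von Neumann algebras with a common amenable subalgebra $N$, and let $\theta_i \colon M_i \to R^\omega$ be unital trace-preserving embeddings. There is a unitary $u \in R^\omega$ such that $\theta_1$ and $\mathrm{ad}(u) \circ \theta_2$ extend to a trace-preserving embedding of $M_1 *_N M_2$.
\end{theorem}

\section{Reachable representations}

Throughout this section, Hilbert modules are over a fixed separable unital $C^*$-algebra $D$. We begin with two ways of producing new models. The first moves a perturbation from one model to another.

\begin{lemma}\label{lem:paste}
Let $\sigma$ and $\mu$ be models on a Hilbert space $K$, and let $L \subseteq K$ be a closed $\sigma$-invariant subspace such that each $\mu(s) - \sigma(s)$ vanishes on $L^\perp$. Let $\alpha$ be a model on a Hilbert space $K'$, and let $W \colon L \to K'$ be an isometry intertwining $\sigma|_L$ and $\alpha$. Then the model $\alpha + W(\mu - \sigma)W^*$ is unitarily equivalent to $\mu|_L \oplus \alpha|_{(WL)^\perp}$.
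\end{lemma}

\begin{proof}
Models are closed under adjoints, so $L$ reduces $\sigma$ and $\mu$, and $WL$ reduces $\alpha$. The new model equals $W \mu W^*$ on $WL$ and $\alpha$ on its complement.
\end{proof}

A \emph{local embedding} of a model $\sigma$ on $\E$ into a sequence of models $\alpha^k$ on $\E_k$ is a sequence of adjointable contractions $v_k \colon \E \to \E_k$ such that
\begin{equation}\label{eq:embed}
\|v_k^* v_k \xi - \xi\| \to 0 \quad \text{and} \quad \|\alpha^k(s) v_k \xi - v_k \sigma(s) \xi\| \to 0, \qquad \xi \in \E,\ s \in S.
\end{equation}

\begin{lemma}\label{lem:transplant}
Let $(v_k)$ be a local embedding of $\sigma$ into models $\alpha^k$ on a module $\E'$, and let $(\mu_t)$ be a path of compact perturbations of $\sigma$. Put
\[
\alpha^k_t = \alpha^k + v_k(\mu_t - \sigma)v_k^*.
\]
Then $(v_k)$ is a local embedding of $\mu_1$ into $(\alpha^k_1)$, and for $f \in \PP$,
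\[
\limsup_k \, \sup_t \|\alpha^k_t(f)\| \leq \max\Big\{ \limsup_k \|\alpha^k(f)\|, \ \sup_t \|\mu_t(f)\| \Big\}.
\]
\end{lemma}

\begin{proof}
The first claim is immediate from \eqref{eq:embed}. For the second, consider the algebra of bounded sequences in $C([0,1], \LL(\E \oplus \E'))$ modulo null sequences, and represent it faithfully on a Hilbert space $K$. Let $v$ and $\alpha$ be the classes of $(v_k)$ and $(\alpha^k)$.

Every $l \in C([0,1], \K(\E))$ is a uniform limit of sums of rank one operators with scalar function coefficients. So \eqref{eq:embed} gives $v^*vl = l$ and $\alpha(s) v l = v \sigma(s) l$. Now apply Lemma~\ref{lem:paste}, with $L$ the closed span of $C([0,1], \K(\E))K$ and $W = v|_L$.
\end{proof}

The second construction spreads a path over the spectrum of a quasicentral approximate unit. This device is familiar from Voiculescu's work on quasidiagonality (\cite{Voi}) and from $E$-theory; see also \cite{CS} for its use in homotopy lifting.

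\begin{lemma}\label{lem:stair}
Let $I$ be an ideal in a separable $C^*$-algebra $E$. There are self-adjoint linear maps $\Theta_k \colon C([0,1], E) \to E$ of norm at most $3$ such that, for all $x$ and $y$,
\begin{enumerate}
\item $\Theta_k(x) - x(0) \in I$, and $\Theta_k(x) = x(0)$ if $x$ is constant,
\item $\|\Theta_k(xy) - \Theta_k(x)\Theta_k(y)\| \to 0$,
\item $\Theta_k(x)a \to x(1)a$ for all $a \in I$, and
\item $\limsup_k \|\Theta_k(x)\| \leq \max\{ \|x(1)\|, \ \sup_t \|x(t) + I\| \}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_{k,0}, \ldots, h_{k,k}$ be the piecewise linear partition of unity on $[0,1]$ with $h_{k,j}(j/k) = 1$, and let $(a_i)$ be dense in $E$. Choose an approximate unit $(e_k)$ of positive contractions in $I$ with $\|[h_{k,j}(e_k)^{1/2}, a_i]\| \leq k^{-2}$ for $1 \leq i, j \leq k$. Put
\[
\Theta_k(x) = x(0) + \sum_{j=1}^k h_{k,j}(e_k)^{1/2} \big( x(j/k) - x(0) \big) h_{k,j}(e_k)^{1/2}.
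\]
The norm bound and (i) are clear.

For $h \in C[0,1]$ and $a \in E$, the choice of $e_k$ gives $\Theta_k(ha) - h(e_k)a \to 0$ and $[h(e_k), a] \to 0$. Since the elements $ha$ span a dense subalgebra, the maps $\Theta_k$ induce a $^*$-homomorphism $\Theta \colon C([0,1], E) \to \ell^\infty(E)/c_0(E)$. This is (ii).

For $a \in I$ we have $h(e_k)a \to h(1)a$, so $\Theta(x) = x(1)$ whenever $x$ takes values in $I$. Applying this to $xa$ gives (iii). It also shows that $\Theta$ vanishes on the kernel of the $^*$-homomorphism $x \mapsto (x(1), x + I)$, which gives (iv).
\end{proof}

As the $\Theta_k$ are uniformly bounded, these limits are uniform on compact subsets of $C([0,1], E)$. If $x$ is a path of models in $E$, then $s \mapsto \Theta_k(x(s))$ is a model, and by (ii) its value at $f \in \PP$ is asymptotically equal to $\Theta_k(x(f))$.

Let $\HH = (\ell^2(\Gamma) \otimes \ell^2(\mathbb N)) \oplus \ell^2(\mathbb N)$, and let $\Omega$ be the representation $(\lambda \otimes 1) \oplus 0$ on $\HH_D = D \otimes \HH$.

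\begin{definition}\label{def:reach}
A tempered representation $\sigma$ of $\Gamma$ on $\E$ is \emph{reachable} if there are paths $(\rho^k_t)$ of compact perturbations of $\Omega$ such that $\rho^k_0 = \Omega$,
\[
\limsup_k \, \sup_t \|\rho^k_t(f)\| \leq |f|, \qquad f \in \PP,
\]
and there is a local embedding $(v_k)$ of $\sigma$ into $(\rho^k_1)$.
\end{definition}

By separability, it is enough to find, for any finitely many $f$, $s$, and $\xi$ and any $\epsilon > 0$, a single path and a single contraction satisfying these conditions up to $\epsilon$.

\begin{lemma}\label{lem:closure}
Let $\sigma$ and $\sigma_t$ be tempered representations of $\Gamma$.
\begin{enumerate}
\item If $\sigma$ embeds locally into a sequence of reachable representations, then $\sigma$ is reachable.
\item Direct summands of $\Omega$ and countable direct sums of reachable representations are reachable.
\item If $(\sigma_t)$ is a path and $\sigma_0$ is reachable, then $\sigma_1$ is reachable.
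\end{enumerate}
\end{lemma}

\begin{proof}
For (i), suppose $v \colon \sigma \to \sigma'$ satisfies \eqref{eq:embed} up to $\epsilon$ for given $s$ and $\xi$, and $w \colon \sigma' \to \rho_1$ satisfies it up to $\epsilon$ for $s$ and $v\xi$. Then $wv$ satisfies it up to $2\epsilon$ for $s$ and $\xi$.

For (ii), note that $\Omega$ is reachable by the constant path. Finite direct sums are reachable as $\Omega \oplus \Omega \cong \Omega$. The remaining claims follow from (i).

For (iii), fix finitely many $f$, $s$, and $\xi$, and fix $\epsilon > 0$. Apply Lemma~\ref{lem:stair} to the ideal $\K(\E)$ of the algebra generated by $\K(\E)$ and all $\sigma_t(s')$, $s' \in S$. Define
\[
\mu_r(s') = \Theta_j\big( t \mapsto \sigma_{rt}(s') \big), \qquad r \in [0,1].
\]
This is a path of compact perturbations of $\sigma_0$ with $\mu_0 = \sigma_0$. Fix $j$ so large that, for the given $f$, $s$, and $\xi$,
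\[
\sup_r \|\mu_r(f)\| < |f| + \epsilon \qquad \text{and} \qquad \|\mu_1(s)\xi - \sigma_1(s)\xi\| < \epsilon.
\]
Let $\rho^k$ and $v_k$ witness that $\sigma_0$ is reachable, and follow $\rho^k$ by the path
\[
r \mapsto \rho^k_1 + v_k(\mu_r - \sigma_0)v_k^*.
\]
By Lemma~\ref{lem:transplant}, for large $k$ this longer path and $v_k$ satisfy the conditions of Definition~\ref{def:reach} for $\sigma_1$ up to $2\epsilon$.
\end{proof}

The next lemma is due to Pytlik and Szwarc (\cite{PS}) for free groups. We include the proof because the uniformity in (ii) is essential.

\begin{lemma}\label{lem:PS}
Let a group $C$ act on a tree with vertex set $V$, and fix $o \in V$. There are unitary representations $\pi_z$ of $C$ on $\ell^2(V)$, for $0 \leq z < 1$, such that $\pi_0$ is the permutation representation,
\begin{enumerate}
\item $\langle \pi_z(c)\delta_o, \delta_o \rangle = z^{d(o, co)}$ for all $c \in C$, and
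\item $\sup_{c \in C} \|\pi_z(c) - \pi_{z'}(c)\| \to 0$ as $z' \to z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ move each $\delta_x$ one step toward $o$, with $P\delta_o = 0$. Let $T_z$ fix $\delta_o$ and multiply every other $\delta_x$ by $\sqrt{1 - z^2}$. The operator $A_z = T_z(1 - zP)^{-1}$ is a bijection of the finitely supported functions, and $A_z\delta_o = \delta_o$. If the geodesics from $x$ and $y$ to $o$ meet at distance $m$ from $o$, then
\[
\langle A_z\delta_x, A_z\delta_y \rangle = z^{d(x,y)} \Big( (1 - z^2) \sum_{j < m} z^{2j} + z^{2m} \Big) = z^{d(x,y)}.
\]
Hence $\pi_z(c) = A_z \pi_0(c) A_z^{-1}$ extends to a unitary representation satisfying (i).

Put $P_c = \pi_0(c) P \pi_0(c)^{-1}$. Then
\[
\pi_z(c) = T_z \Big( 1 + \sum_{j \geq 0} z^{j+1} P^j (P - P_c) \Big) \pi_0(c) T_z^{-1}.
\]
The operators $P$ and $P_c$ agree on $\delta_x$ for $x$ outside the geodesic $[o, co]$. They both preserve $\ell^2([o, co])$ and are contractions there. So $\|P^j(P - P_c)\| \leq 2$ for all $j$ and $c$. Since $z \mapsto T_z^{\pm 1}$ is norm continuous and independent of $c$, (ii) follows.
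\end{proof}

\begin{proposition}\label{prop:reach}
Let $C \in \T$ be a subgroup of a group $\Gamma$, and let $\sigma$ be a tempered representation of $C$ on a Hilbert $D$-module $\E$. Then $\Ind_C^\Gamma \sigma$ is reachable.
\end{proposition}

\begin{proof}
We first make an observation. Suppose that $\eta_k$ are unit vectors in unitary representations $\kappa_k$ of $C$ with $\|\kappa_k(c)\eta_k - \eta_k\| \to 0$ for all $c \in C$. Then the isometries $\xi \otimes \delta_x \mapsto \xi \otimes \eta_k \otimes \delta_x$ form a local embedding of $\Ind_C^\Gamma \sigma$ into $\Ind_C^\Gamma(\sigma \otimes \kappa_k)$. Indeed, \eqref{eq:embed} follows from \eqref{eq:ind} for vectors supported on finitely many cosets, and these vectors are dense.

We now prove the statement, for all $\Gamma$ and $\sigma$, by induction over Definition~\ref{def:T}. If $C$ is amenable, the observation applies with $\kappa_k = \lambda_C$. By Fell's absorption principle, $\Ind_C^\Gamma(\sigma \otimes \lambda_C)$ is equivalent to $\sigma(1) \otimes \lambda_\Gamma$ on $\E \otimes \ell^2(\Gamma)$. This is a direct summand of $\Omega$, by Kasparov's stabilization theorem applied to $\sigma(1)\E$ and $(1 - \sigma(1))\E$. So Lemma~\ref{lem:closure} applies.

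Suppose next that $C$ acts on a tree and that the statement holds for all vertex stabilizers $C_v$. Let $\pi_z$ be as in Lemma~\ref{lem:PS}, and put $\Sigma_z = \Ind_C^\Gamma(\sigma \otimes \pi_z)$. Each $\Sigma_z$ is tempered. Moreover,
\[
\Sigma_0 \cong \bigoplus_{v \in C \backslash V} \Ind_{C_v}^\Gamma(\sigma|_{C_v}),
\]
so $\Sigma_0$ is reachable. By \eqref{eq:ind},
\[
\|\Sigma_z(\gamma) - \Sigma_{z'}(\gamma)\| \leq \sup_{c \in C} \|\pi_z(c) - \pi_{z'}(c)\|, \qquad \gamma \in \Gamma.
\]
Thus Lemma~\ref{lem:closure}(iii) shows that $\Sigma_z$ is reachable for every $z < 1$. Finally, $\delta_o$ is asymptotically invariant under $\pi_z$ as $z \to 1$. The observation and Lemma~\ref{lem:closure}(i) complete the proof.
\end{proof}

\section{Correcting a model}

In this section, $\theta$ is a tracial embedding of $\Gamma$, $D \subseteq \Q_\omega$ is a separable unital subalgebra, and $\phi$ is any model in $D$ with $\bar\phi = \theta$. We first show that $\phi$ contains a copy of $\Omega$ whose multiplicity is large compared with $J_D$. Let $\tilde\PP$ be the unitization of $\PP$. For $f \in \tilde\PP$, write $\tau(f) = \tau(\lambda(f))$, and let $f(0)$ be the constant term of $f$.

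\begin{lemma}\label{lem:room}
There are a projection $p \in J$ with $pa = a$ for all $a \in J_D$, and elements $w_j, w'_j \in \Q_\omega$, $j \in \mathbb N$, such that for all $f \in \tilde\PP$ and all $i$ and $j$,
\begin{gather*}
w_i^* \phi(f) w_j = \delta_{ij} \tau(f) p, \qquad w_i'^* \phi(f) w'_j = \delta_{ij} f(0) p, \\
w_i^* \phi(f) w'_j = p \phi(f) w_j = p \phi(f) w'_j = 0.
\end{gather*}
\end{lemma}

\begin{proof}
Represent a strictly positive element of $J_D$ by positive matrices $h_k \in \Q$, so that $\tr(h_k) \to 0$ along $\omega$. Put $\epsilon_k = \tr(h_k)^{1/2} + 1/k$. The spectral projections $p_k$ of $h_k$ for $[\epsilon_k, \infty)$ satisfy $\tr(p_k) \leq \epsilon_k$ and $\|(1 - p_k)h_k\| \leq \epsilon_k$. They define $p$.

By a diagonal argument, it suffices to satisfy the equations up to $\epsilon$, for $i, j \leq m$ and for $f$ in a finite self-adjoint set $\F$ containing $1$. Let $q \in \Q_\omega$ be a projection lifting $\theta(1)$. We may assume that $p_k$, projections $q_k$ representing $q$, and models $\phi_k$ representing $\phi$ on the variables occurring in $\F$ all lie in matrix subalgebras $M_{d_k} \subseteq \Q$ with $d_k \to \infty$. The rank $r_k$ of $p_k$ is $o(d_k)$, while $q_k$ and $1 - q_k$ both have rank $(\frac12 + o(1))d_k$.

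We choose $mr_k$ unit vectors in the range of $q_k$ and $mr_k$ unit vectors in the range of $1 - q_k$, one at a time. Each new vector $\xi$ is required to be orthogonal to $\phi_k(f)\eta$ whenever $f \in \F$ and $\eta$ is an earlier vector or lies in the range of $p_k$. This confines $\xi$ to a subspace $N$ of codimension at most $|\F|(2m+1)r_k = o(d_k)$ in the relevant range.

Let $T$ be the compression to $N$ of $\phi_k(f) - \tau(f)$ in the first case, and of $\phi_k(f) - f(0)$ in the second. Since $\tr \circ \theta = \frac12\tau$, the normalized trace of $T$ is $o(1)$, uniformly in the choices made so far. For a uniformly distributed unit vector $\xi \in N$,
\[
\mathbb E \, |\langle T\xi, \xi \rangle|^2 = \frac{|\mathrm{Tr}(T)|^2 + \mathrm{Tr}(T^*T)}{\dim N \, (\dim N + 1)} = o(1).
\]
So for $\omega$-most $k$, we may also require $|\langle T\xi, \xi\rangle| < \epsilon$ for all $f \in \F$.

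Divide the chosen vectors into groups of $r_k$. Let $w_j$ and $w'_j$ be represented by partial isometries taking an orthonormal basis of the range of $p_k$ to these groups. The two compressions in the first line of the statement are then represented by diagonal matrices, with the required entries up to $\epsilon$ when $i = j$. All the other expressions vanish.
\end{proof}

\begin{proposition}\label{prop:correct}
Let $\Sigma$ be a reachable representation of $\Gamma$ on a Hilbert $D$-module $\E$. Let $(\beta_t)$ be a path of compact perturbations of $0 \oplus \Sigma$ on $D \oplus \E$ with $\beta_0 = \phi \oplus \Sigma$. For $f \in \PP$, put
\[
M_f = \max\Big\{ |f|, \ \|\beta_1(f)\|, \ \sup_t \|\bar\beta_t(f)\| \Big\}.
\]
Then for every finite $\F \subseteq \PP$ and $\epsilon > 0$, there is a model $\phi'$ in $\Q_\omega$ which induces $\theta$ and satisfies $\|\phi'(f)\| \leq M_f + \epsilon$ for $f \in \F$.
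\end{proposition}

\begin{proof}
First we replace $\Sigma$ by $\Omega$. Let $\rho^k$ and $v_k$ witness that $\Sigma$ is reachable. Then $V_k = 1 \oplus v_k$ is a local embedding of $0 \oplus \Sigma$ into $0 \oplus \rho^k_1$. Follow the path $\phi \oplus \rho^k_t$ by the path
\[
t \mapsto (0 \oplus \rho^k_1) + V_k \big( \beta_t - (0 \oplus \Sigma) \big) V_k^*,
\]
which starts at $\phi \oplus \rho^k_1$. Apply Lemma~\ref{lem:transplant} once to the constant path $\beta_1$ and once to the path $\bar\beta_t$ over $\bar D$. For large $k$, we obtain a path $(x_t)$ of compact perturbations of $0 \oplus \Omega$ on $D \oplus \HH_D$ with $x_0 = \phi \oplus \Omega$ and
\[
\|x_1(f)\| < M_f + \epsilon, \qquad \sup_t \|\bar x_t(f)\| < M_f + \epsilon, \qquad f \in \F.
\]

Next we make the perturbation $J$-compact. Modulo the compact operators, $x_t(f)$ equals $0 \oplus \Omega(f)$, which has norm $|f|$. So by \eqref{eq:dist}, the distance from $x_t(f)$ to the $J$-compact operators is less than $M_f + \epsilon$, uniformly in $t$. Apply Lemma~\ref{lem:stair} to this ideal, in the separable algebra generated by the path and the compact operators. This gives a model $\Phi$ on $D \oplus \HH_D$ such that $\Phi(s) - (\phi \oplus \Omega)(s)$ is $J$-compact for all $s$, and $\|\Phi(f)\| \leq M_f + \epsilon$ for $f \in \F$.

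Finally we move the perturbation into $\Q_\omega$. Represent $\Q_\omega$ faithfully and unitally on a Hilbert space $K$, and let $K_0$ be the closed span of $J_D K$. Then $\Phi$ and $\phi \oplus \Omega$ act on $K \oplus (K \otimes \HH)$. The subspace $L = K_0 \oplus (K_0 \otimes \HH)$ is invariant, and $\Phi - (\phi \oplus \Omega)$ vanishes on $L^\perp$.

Take $p$, $w_j$, and $w'_j$ from Lemma~\ref{lem:room}, and choose $f_\gamma \in \PP$ with $\lambda(f_\gamma) = \lambda_\gamma$. Write $\delta_\gamma \otimes e_j$ and $e'_j$ for the standard basis vectors of the two summands of $\HH$. Define $W \colon L \to K$ to be the inclusion on the first summand $K_0$, and put
\[
W(\xi \otimes \delta_\gamma \otimes e_j) = \phi(f_\gamma) w_j \xi, \qquad W(\xi \otimes e'_j) = w'_j \xi, \qquad \xi \in K_0.
\]
Since $p$ is the identity on $K_0$, Lemma~\ref{lem:room} shows that $W$ is an isometry. Applying that lemma to $f^*f$ shows that $\phi(f)w_j = 0$ when $\lambda(f) = 0$, and that $\phi(f)w'_j = 0$ for all $f \in \PP$. Hence $W$ intertwines $\phi \oplus \Omega$ and $\phi$. Put
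\[
\phi' = \phi + W \big( \Phi - (\phi \oplus \Omega) \big) W^*.
\]

A $J$-compact operator is a norm limit of finite matrices with entries $a \in J_D$. Conjugation by $W$ takes each such entry to an element $y a y'^*$ with $y, y' \in \Q_\omega$. So $\phi'(s) - \phi(s) \in J$, and $\phi'$ is a model in $\Q_\omega$ inducing $\theta$. By Lemma~\ref{lem:paste}, $\phi'$ is equivalent to $\Phi|_L \oplus \phi|_{(WL)^\perp}$. The space $(WL)^\perp$ lies in $K_0^\perp$, on which $D$ acts through $\bar D$. So the second summand has norm at most $\|\theta(f)\| \leq |f|$ at $f$, and the estimate follows.
\end{proof}

\section{The proofs of Theorems~\ref{thm:main} and~\ref{thm:amalgam}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta$ be a tracial embedding of $\Gamma \in \T$, and write $B = C^*_\lambda(\Gamma)$. Take $S = \Gamma$, choose a model $\phi$ in $\Q_\omega$ inducing $\theta$, and let $D$ be given by Lemma~\ref{lem:sep} with $\phi(S) \subseteq D$. By Proposition~\ref{prop:reach} with $C = \Gamma$, all tempered representations of $\Gamma$ over $D$ and over $\bar D$ are reachable.

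The surjection of $\mathbb Q$-vector spaces $K_0(D) \to K_0(\bar D)$ splits, so $K_0(\theta)$ lifts to a homomorphism $K_0(B) \to K_0(D)$. By Theorem~\ref{thm:UCT}, this homomorphism is induced by a Cuntz pair $(\nu_+, \nu_-)$ over $D$. Since $K_1(\bar D) = 0$ and $K_0(\bar D)$ is divisible, the UCT also gives $[\bar\nu_+, \bar\nu_-] = [\theta]$ in $KK(B, \bar D)$. Thus the Cuntz pair $(\theta \oplus \bar\nu_-, \, 0 \oplus \bar\nu_+)$ has class zero. Let $\sigma$ and $u_n$ be given by Theorem~\ref{thm:DE}, with each $u_n$ connected to $1$.

Fix a finite set $\F \subseteq \PP$ and $\epsilon > 0$. Conjugate $\theta \oplus \bar\nu_- \oplus \sigma$ along a path of unitaries from $1$ to $u_n$, and then follow the line segment to $0 \oplus \bar\nu_+ \oplus \sigma$. For large $n$, this gives a path $(\mu_t)$ of compact perturbations of $0 \oplus \bar\nu_- \oplus \sigma$ with
\[
\mu_0 = \theta \oplus \bar\nu_- \oplus \sigma, \qquad \mu_1 = 0 \oplus \bar\nu_+ \oplus \sigma, \qquad \sup_t \|\mu_t(f)\| < |f| + \epsilon \quad (f \in \F).
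\]

Let $\rho^k$ and $v_k$ witness that $\sigma$ is reachable over $\bar D$. Apply Lemma~\ref{lem:transplant} to $(\mu_t)$ and the local embedding $1 \oplus 1 \oplus v_k$ of $0 \oplus \bar\nu_- \oplus \sigma$ into $0 \oplus \bar\nu_- \oplus \rho^k_1$. The resulting path runs from $\theta \oplus \bar\nu_- \oplus \rho^k_1$ to $0 \oplus \bar\nu_+ \oplus \rho^k_1$. Extend it at both ends by deforming $\rho^k_1$ to $\Omega$. For large $k$, we obtain a path of compact perturbations of $0 \oplus \bar\nu_- \oplus \Omega$, from $\theta \oplus \bar\nu_- \oplus \Omega$ to $0 \oplus \bar\nu_+ \oplus \Omega$, along which each $f \in \F$ has norm at most $|f| + \epsilon$.

Paths of compact operators over $\bar D$ lift to paths of compact operators over $D$, with any prescribed lifts of the endpoints. So this path is the reduction of a path $(\beta_t)$ of compact perturbations of $0 \oplus \nu_- \oplus \Omega$ with
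\[
\beta_0 = \phi \oplus \nu_- \oplus \Omega \qquad \text{and} \qquad \beta_1 = 0 \oplus \nu_+ \oplus \Omega.
\]
Here we symmetrize the lifts to arrange that $\beta_t(s^{-1}) = \beta_t(s)^*$. The representation $\Sigma = \nu_- \oplus \Omega$ is reachable and $\beta_1$ is tempered. Proposition~\ref{prop:correct} gives a model $\phi'$ inducing $\theta$ with $\|\phi'(f)\| \leq |f| + 2\epsilon$ for $f \in \F$. By Lemma~\ref{lem:diag}, $\theta$ has a lift.

For the last assertion, MF groups are hyperlinear and hyperlinearity passes to subgroups. The MF property passes to finite index overgroups by inducing representations (see \cite[Section~1]{Sch23}).
\end{proof}

The proof of Theorem~\ref{thm:amalgam} applies Proposition~\ref{prop:correct} twice. The first application makes the two lifts agree on $C$, and the second controls the norms of mixed words. In both, the auxiliary representation is induced from $C$, so nothing needs to be known about $G$ and $H$.

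\begin{lemma}\label{lem:agree}
In the setting of Theorem~\ref{thm:amalgam}, suppose that $\theta|_G$ and $\theta|_H$ have lifts $\phi_G$ and $\phi_H$ which agree on $K_0(C^*_\lambda(C))$. Then there is a representation of $\Gamma$ in $\Q_\omega$ which induces $\theta$ and has tempered restrictions to $G$ and $H$.
\end{lemma}

\begin{proof}
Take $S = G \cup H$, and let $\PP_G$ and $\PP_H$ be the subalgebras of $\PP$ generated by the variables from $G$ and from $H$. Let $\phi$ be the model which equals $\phi_G$ on $G$ and $\phi_H$ on $H \setminus C$. Choose $D$ as in Lemma~\ref{lem:sep}, containing the images of $\phi_G$ and $\phi_H$. The six-term exact sequence shows that $K_1(J_D) = 0$ and that $K_0(J_D)$ is the kernel of $K_0(D) \to K_0(\bar D)$. In particular, $K_0(J_D)$ is divisible and embeds into $K_0(\Q_\omega)$.

The restrictions of $\phi_H$ and $\phi_G$ to $C^*_\lambda(C)$ agree modulo $J_D$, so they form a Cuntz pair on the Hilbert $J_D$-module $J_D$. This pair induces the zero map on $K$-theory by hypothesis, so its class is zero by Theorem~\ref{thm:UCT}. Theorem~\ref{thm:DE} provides a tempered representation $\sigma$ of $C$ on a Hilbert $J_D$-module $\E$, and unitaries $u_n \in 1 + \K(J_D \oplus \E)$, such that
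\begin{equation}\label{eq:agree}
\| u_n (\phi_H(c) \oplus \sigma(c)) u_n^* - \phi_G(c) \oplus \sigma(c) \| \to 0, \qquad c \in C.
\end{equation}
Regard $\E$ as a Hilbert $D$-module, and regard $\K(J_D \oplus \E)$ as the $J$-compact operators on $D \oplus \E$. The differences in \eqref{eq:agree} are $J$-compact, so \eqref{eq:agree} also holds on $D \oplus \E$.

Let $\Sigma = \Ind_C^\Gamma \sigma$, which is reachable by Proposition~\ref{prop:reach}. The fibre over the coset $C$ reduces $\Sigma|_C$, and $C$ acts on it by $\sigma$. Extend $u_n$ by the identity on the other fibres, and define a model $\Phi_n$ by
\[
\Phi_n(g) = \phi_G(g) \oplus \Sigma(g), \qquad \Phi_n(h) = u_n (\phi_H(h) \oplus \Sigma(h)) u_n^*,
\]
for $g \in G$ and $h \in H \setminus C$. By \eqref{eq:agree}, the second formula holds asymptotically for $h \in C$ as well. Hence
\[
\limsup_n \|\Phi_n(f)\| \leq |f|, \qquad f \in \PP_G \cup \PP_H.
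\]

The difference $\Phi_n - (\phi \oplus \Sigma)$ is $J$-compact. So the line segment from $\phi \oplus \Sigma$ to $\Phi_n$ has constant reduction, and this reduction is tempered. Apply Proposition~\ref{prop:correct} to this segment, and then apply Lemma~\ref{lem:diag} with $\PP_0 = \PP_G \cup \PP_H$. We obtain a model which induces $\theta$ and restricts to tempered representations of $G$ and of $H$. These agree on $C$, so they define a representation of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amalgam}]
A lift of $\theta$ restricts to lifts with the required property. For the converse, let $\phi$ be the representation from Lemma~\ref{lem:agree}, and let $D \subseteq \Q_\omega$ be a separable unital subalgebra containing its image.

We use the homotopy of Cuntz and Julg--Valette (\cite{Cuntz, JV}). The Bass--Serre tree of $\Gamma$ has vertex set $V = \Gamma/G \sqcup \Gamma/H$ and edge set $\Gamma/C$. Let $\kappa$ be the permutation representation on $\ell^2(V)$. The vectors $\delta_G$ and $\delta_H$ at the ends of the base edge are fixed by $C$. Choose a continuous path of unitaries $R_t$, each the identity on the orthogonal complement of these two vectors, such that $R_0$ interchanges them and $R_1 = 1$. Since $R_t$ commutes with $\kappa(C)$, there are representations $\kappa_t$ of $\Gamma$ with
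\[
\kappa_t(g) = \kappa(g), \qquad \kappa_t(h) = R_t \kappa(h) R_t^*, \qquad g \in G,\ h \in H.
\]
They form a path of finite rank perturbations of $\kappa_1 = \lambda_{\Gamma/G} \oplus \lambda_{\Gamma/H}$.

To identify $\kappa_0$, define isometries $b_G, b_H \colon \ell^2(\Gamma/C) \to \ell^2(V)$ by sending each edge to its endpoint farther from the vertex $G$, respectively $H$. Then $b_G$ is $G$-equivariant with range $\delta_G^\perp$, and $b_H$ is $H$-equivariant with range $\delta_H^\perp$. They differ only on the base edge, and $R_0 b_H = b_G$. It follows that $\kappa_0$ fixes $\delta_G$ and that $b_G$ intertwines $\lambda_{\Gamma/C}$ with $\kappa_0$. Thus $\kappa_0 \cong 1 \oplus \lambda_{\Gamma/C}$.

Put $\beta_t = \phi \otimes \kappa_t$ on $D \otimes \ell^2(V)$. Then $\beta_0 = \phi \oplus \Sigma$, where
\[
\Sigma = \phi \otimes \lambda_{\Gamma/C} \cong \Ind_C^\Gamma(\phi|_C).
\]
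This is reachable by Proposition~\ref{prop:reach}, and each $\beta_t$ is a compact perturbation of $0 \oplus \Sigma$. The endpoint
\[
\beta_1 \cong \Ind_G^\Gamma(\phi|_G) \oplus \Ind_H^\Gamma(\phi|_H)
\]
is tempered. Each reduction $\bar\beta_t = \theta \otimes \kappa_t$ is tempered because $\theta$ is. So $M_f = |f|$ for all $f$ in Proposition~\ref{prop:correct}, and Lemma~\ref{lem:diag} gives a lift of $\theta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Hayes}]
If $\Gamma = G *_A H$ is MF, restrict a unital trace-preserving embedding of $C^*_\lambda(\Gamma)$ into $\Q_\omega$.

Conversely, let $\psi_G$ and $\psi_H$ be embeddings as in the statement. They induce embeddings of $L(G)$ and $L(H)$ into $R^\omega$. Take the unitary given by Theorem~\ref{thm:Popa}, lift it to a unitary in $\Q_\omega$, and conjugate $\psi_H$ by it. This does not change the map on $K_0$, and the two induced embeddings now extend to
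\[
L(G) *_{L(A)} L(H) = L(\Gamma).
\]
Compose with an isomorphism of $\Q$ onto a corner of trace $\frac12$. We obtain a tracial embedding of $\Gamma$ satisfying the hypothesis of Theorem~\ref{thm:amalgam}, so $\Gamma$ is MF.

It remains to treat the two special cases. In each, we modify a unital trace-preserving embedding $\psi \colon C^*_\lambda(G) \to \Q_\omega$ so that its effect on $K_0(C^*_\lambda(A))$ depends only on $A$. The same construction applies to $H$.

In case (i), the assembly map $K_0(BA) \to K_0(C^*_\lambda(A))$ is an isomorphism by \cite{HK}. Let $x \mapsto x^c$ be the involution of $K_0(C^*_\lambda(A))$ induced by the conjugate-linear automorphism which fixes the group elements. The assembly map is defined using the real group algebra, so it carries complex conjugation on $K$-homology to this involution. Under the Chern character, complex conjugation acts on $H_{2k}(A; \mathbb Q)$ by $(-1)^k$. The hypothesis therefore implies that $x + x^c$ is a rational multiple of $[1]$ in $K_0(C^*_\lambda(A)) \otimes \mathbb Q$.

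Let $\psi^c$ be the embedding obtained by conjugating the matrix entries of $\psi(\lambda_g)$ for each $g \in G$. Then $\psi^c_*(x) = \psi_*(x^c)$. After identifying $M_2(\Q)$ with $\Q$, the embedding $\psi \oplus \psi^c$ sends $x$ to $\frac12\psi_*(x + x^c)$. This is a rational multiple of $[1]$ which depends only on $x$.

In case (ii), choose a finite quotient of $G$ into which $A$ injects, and tensor $\psi$ with the regular representation of this quotient. The result is again a unital trace-preserving embedding. By Fell's absorption principle, its restriction to $A$ is unitarily equivalent to a multiple of $\lambda_A$. So it induces the map $x \mapsto \tau(x)[1]$ on $K_0$.
\end{proof}

\end{document}
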